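\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{constr}[lemma]{Construction}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Differential forms in large characteristic]{Differential forms on $F$-regular varieties in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that reflexive differential forms on strongly $F$-regular hypersurfaces can have worse than logarithmic poles along exceptional divisors, even if the characteristic $p$ is doubly exponential in the dimension. For every odd $p$ this happens in all but $O(\log\log p)$ degrees. The forms in question are closed and decomposable. In contrast, we prove logarithmic extension on every normal $F$-pure variety for decomposable forms whose kernel is a $p$-closed foliation.
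\end{abstract}
\maketitle

\section*{Introduction}
This note is concerned with the question whether differential forms on mildly singular varieties behave as in characteristic zero once the characteristic is larger than the dimension. We show that they do not, by a very wide margin, even for strongly $F$-regular hypersurfaces.

Over the complex numbers, Huber and J\"order \cite{HJ14} identified the $\h$-differentials on a klt base space with the reflexive differentials, i.e., with the forms on the regular locus. They also expressed the hope for a version of their theory in positive characteristic. The identification rests on the extension theorems of Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP11}, later generalized by Kebekus and Schnell \cite{KS21}.

In characteristic $p$ one has to allow logarithmic poles, as the form $dx/x$ on the surface $xy=z^p$ shows. The statement to hope for is therefore the \emph{logarithmic extension theorem}: a reflexive form has at most a logarithmic pole along every divisor over the variety. The following is known about it.
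\begin{itemize}
\item It holds on log canonical surfaces for $p\geq 7$, by Graf \cite{Gra21}. Building on Koll\'ar's forms on inseparable covers \cite{Kol95}, he also gives log canonical counterexamples whose dimension grows linearly with $p$.
\item Kawakami \cite{Kaw22} relates it to the surjectivity of the Cartier operator on reflexive forms. Kawakami and Sato \cite{KaSa25} prove it for $1$-forms on all strongly $F$-regular varieties, and for $1$-forms on klt threefolds if $p>41$.
\item The recent preprint \cite{DF26}, which is the work closest to ours, shows that it can fail on $F$-pure and on strongly $F$-regular varieties. For $p=2$ the latter examples exist in every dimension $d\geq 4$ and every degree $2\leq i\leq d-2$.
\end{itemize}

Strongly $F$-regular singularities are the analogue of klt singularities defined by Frobenius splittings. Smooth projective Frobenius split varieties satisfy Akizuki--Nakano vanishing, see \cite{DI87} and \cite{Pet25}. It is thus natural to ask whether the logarithmic extension theorem holds on strongly $F$-regular varieties in the range $p>\dim X$ of Deligne and Illusie, or at least above some polynomial or exponential bound. We are not aware of an earlier $F$-pure counterexample with $p>\dim X$. Our main result rules out all such bounds.

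\begin{introthm}[Section \ref{sec_small}]\label{thm1}
Let $k$ be a perfect field of characteristic $p\geq 3$ and put $\ell=\log_2\log_2p$. Let $d$ and $i$ be integers with
\[ 14+3\ell\ \leq\ i\ \leq\ d-11-2\ell\ .\]
Then there are a strongly $F$-regular hypersurface $X\subset\A^{d+1}_k$ and a closed reflexive $i$-form on $X$, decomposable at the generic point, which has a worse than logarithmic pole along some divisor over $X$.
\end{introthm}

In particular, a lower bound on $p$ which guarantees logarithmic extension on strongly $F$-regular varieties of dimension $d$ has to grow at least doubly exponentially with $d$. The examples are explicit. For instance, in characteristic $p=5419$ the $19$-dimensional hypersurface
\[ u_1^2+u_2^3+u_3^7+u_4^{43}+\sum_{\nu=1}^4(a_\nu y_\nu^p+b_\nu z_\nu^p)+\Phi(y_1z_1,\dots,y_4z_4)=0 \]
is strongly $F$-regular and carries such a form of degree $12$. Here
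\[ \Phi(w_1,\dots,w_m)=\frac{(w_1+\dots+w_m)^p-w_1^p-\dots-w_m^p}{p}\in\Z[w_1,\dots,w_m] \]
is, up to sign, the carry polynomial from the addition of Witt vectors.

Let us explain the roles of the three parts of the equation. The terms $a_\nu y_\nu^p$ and $b_\nu z_\nu^p$ create unexpected differential forms. This use of inseparability goes back to \cite{Kol95}; see also the Whitney umbrella in \cite{HKK17}. The Fermat polynomial in the $u_j$ fails to be log canonical by a tiny amount, which produces the pole. Such exponents are a familiar source of doubly exponential behavior, see \cite{Kol97} Section 8 and \cite{ETW23}. These two parts alone define a variety which is not $F$-pure. The new ingredient is $\Phi$. Its powers are non-zero modulo $p$-th powers of the variables, so that it provides a Frobenius splitting. On the other hand, its differential is absorbed by the inseparable terms, up to a multiple of the differential of a single quadric. Hence the pole survives.

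The kernel of our form is closed under Lie brackets, but not under $p$-th powers. This cannot be avoided:

\begin{introthm}[Section \ref{sec_closed}]\label{thm2}
Let $X$ be a normal $F$-pure variety over a perfect field of characteristic $p>0$. A reflexive form on $X$ which can be written as $\varphi\,dg_1\wedge\dots\wedge dg_i$ with rational functions $\varphi,g_1,\dots,g_i$ has at most a logarithmic pole along every divisor over $X$.
\end{introthm}

Two questions remain open. We do not decide whether in each fixed dimension the logarithmic extension theorem holds for all sufficiently large $p$. Our construction cannot disprove this, see Remark \ref{rem_limit}. Moreover, Theorem \ref{thm1} says nothing about forms of a fixed small degree, such as $2$-forms.

\subsection*{Outline of the paper}
Section \ref{sec_setting} fixes the terminology. The hypersurfaces are defined in Section \ref{sec_constr}. We prove that they are strongly $F$-regular in Section \ref{sec_freg} and construct the differential form in Section \ref{sec_form}.

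In Section \ref{sec_small} we choose the parameters and deduce Theorem \ref{thm1}. Section \ref{sec_closed} contains the proof of Theorem \ref{thm2}, which does not depend on the construction.

\section{Setting and Notation}\label{sec_setting}
Throughout, $k$ is a perfect field of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$, and differentials are taken relative to $k$. We write $\dlog x=dx/x$. If $X$ is normal, a \emph{reflexive $i$-form} on $X$ is an element of
\[ \Omega^{[i]}(X)=\Omega^i(X^\reg)\subset\Omega^i_{K}\ ,\qquad K=k(X)\ .\]

\begin{defn}\label{defn_log}
A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $Y$ with a birational morphism $Y\to X$. Let $V=\Oh_{Y,E}\subset K$. We denote by $\Omega^1_V(\log)$ the $V$-submodule of $\Omega^1_K$ generated by all $\dlog x$ with $x\in K^*$, and by $\Omega^i_V(\log)\subset\Omega^i_K$ its $i$-th exterior power. A rational $i$-form has \emph{at most a logarithmic pole along $E$} if it lies in $\Omega^i_V(\log)$.
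\end{defn}

The module $\Omega^i_V(\log)$ is the stalk of the usual sheaf $\Omega^i_Y(\log E)$ at the generic point of $E$. By compactifying and normalizing, $Y$ can be taken to be proper over $X$. No resolution of singularities is needed.

Let $R$ be a domain of finite type over $k$. It is \emph{$F$-pure} if $R^p\subset R$ has an $R^p$-linear retraction. It is \emph{strongly $F$-regular} if for each non-zero $c\in R$ there is $s\geq1$ such that the $R$-linear map $R\to F^s_*R$, $1\mapsto c$, splits. Both properties are local and hold for regular rings. We use the following criterion.

\begin{prop}[\cite{HH89} Theorem 3.3]\label{prop_HH}
Let $c\in R$ be non-zero with $R[1/c]$ regular. If the $R$-linear map $R\to F_*R$, $1\mapsto c$, splits, then $R$ is strongly $F$-regular.
\end{prop}

\section{Hypersurfaces defined by the carry polynomial}\label{sec_constr}
In Sections \ref{sec_constr} to \ref{sec_small} we assume $p\geq 3$. We begin with the two properties of $\Phi$ on which everything depends.

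\begin{lemma}\label{lemma_carry}
Let $g=w_1+\dots+w_m$.
\begin{enumerate}
\item We have $d\Phi=g^{p-1}dg-\sum_\nu w_\nu^{p-1}dw_\nu$.
\item Let $0\leq r\leq p-1$, and let $0\leq c_\nu\leq p-1$ be integers with $\sum_\nu c_\nu=pr$. Then the coefficient of $w_1^{c_1}\cdots w_m^{c_m}$ in $\Phi^r$ is prime to $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), differentiate the definition over $\Q$. For (2), note that $\Phi^r=g^{pr}/p^r$ in $\Q[w_1,\dots,w_m]/(w_1^p,\dots,w_m^p)$. Hence the coefficient is
\[ \frac{(pr)!}{p^r\,c_1!\cdots c_m!}\ .\]
The $c_\nu!$ are prime to $p$, and $(pr)!$ is divisible by $p$ exactly $r$ times because $r<p$.
\end{proof}

\begin{defn}\label{defn_adm}
Let $n\geq 0$, $m\geq 1$ and $2\leq e_1,\dots,e_n\leq p-1$ be integers. Put
\[ k_j=\Bigl\lfloor\frac{p-1}{e_j}\Bigr\rfloor\ ,\qquad r=p-1-\sum_{j=1}^nk_j\ .\]
We call $(e_1,\dots,e_n;m)$ \emph{admissible} if
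\begin{equation}\label{eq_pole}
\sum_{j=1}^n\frac1{e_j}+\frac2p<1
\end{equation}
and
\begin{equation}\label{eq_room}
pr+1\leq m(p-1)\ .
\end{equation}
\end{defn}

Condition \eqref{eq_pole} gives $\sum k_j<(p-1)(1-2/p)<p-2$. Hence $2\leq r\leq p-1$, and \eqref{eq_room} forces $m\geq 3$.

\begin{constr}\label{constr}
Fix an admissible tuple. Let $S$ be the polynomial ring over $k$ in the $n+4m$ variables
\[ u_j\quad(1\leq j\leq n),\qquad y_\nu,\ z_\nu,\ a_\nu,\ b_\nu\quad(1\leq\nu\leq m)\ .\]
From now on we substitute $w_\nu=y_\nu z_\nu$, so that $g=\sum y_\nu z_\nu$ and $\Phi$ become elements of $S$. Put
\[ h=\sum_{j=1}^nu_j^{e_j}\ ,\qquad f=h+\sum_{\nu=1}^m(a_\nu y_\nu^p+b_\nu z_\nu^p)+\Phi\ ,\]
and let $R=S/(f)$ and $X=\Spec R$. We write $I\subset S$ for the ideal generated by all $u_j,y_\nu,z_\nu$, and $Z\subset X$ for its zero set.
\end{constr}

\begin{lemma}\label{lemma_sing}
$X$ is a normal variety of dimension $n+4m-1$ with singular locus $Z$. The form $df\in\Omega^1_S$ does not vanish at any point of $X\smallsetminus Z$.
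\end{lemma}
\begin{proof}
We have $f=a_1y_1^p+f_1$, where $f_1$ does not involve $a_1$. As $f_1$ contains the monomial $b_1z_1^p$, it is not divisible by $y_1$. Hence $f$ is irreducible. The derivatives
\[ \frac{\partial f}{\partial a_\nu}=y_\nu^p\ ,\qquad\frac{\partial f}{\partial b_\nu}=z_\nu^p\ ,\qquad\frac{\partial f}{\partial u_j}=e_ju_j^{e_j-1} \]
have common zero set $Z$. Conversely $X$ is singular along $Z$ because $f\in I^2$. The codimension of $Z$ in $X$ is $n+2m-1\geq5$, so the hypersurface $X$ is normal.
\end{proof}

\section{Strong $F$-regularity}\label{sec_freg}
The following argument is an instance of the criteria of Fedder \cite{Fed83} and Glassbrenner \cite{Gla96}. We write down the splitting, since we need it along all of $Z$.

\begin{prop}\label{prop_freg}
The variety $X$ of Construction \ref{constr} is strongly $F$-regular.
\end{prop}
\begin{proof}
Let $P$ be the product of all variables of $S$. The monomials with all exponents at most $p-1$ form a basis of the $S$-module $F_*S$. Let $\Tr:F_*S\to S$ be the $S$-linear map which sends $P^{p-1}$ to $1$ and the other basis elements to $0$. Thus $\Tr(s^ps')=s\Tr(s')$ for $s,s'\in S$. In particular, $\Tr(I^{[p]})\subset I$, where $I^{[p]}$ is generated by the $u_j^p,y_\nu^p,z_\nu^p$.

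By \eqref{eq_room} we can choose integers $0\leq c_\nu\leq p-1$ with $\sum c_\nu=pr$ and $c_1\leq p-2$. Consider the monomial
\[ \mu=\prod_{j=1}^nu_j^{e_jk_j}\prod_{\nu=1}^m(y_\nu z_\nu)^{c_\nu}\ .\]
In the expansion of $(h+\Phi)^{p-1}$ it arises only by taking $k_j$ factors $u_j^{e_j}$ for each $j$ and $r$ factors $\Phi$. Its coefficient $\lambda\in k$ is therefore the product of
\[ \frac{(p-1)!}{k_1!\cdots k_n!\,r!} \]
and the coefficient of $\prod w_\nu^{c_\nu}$ in $\Phi^r$. By Lemma \ref{lemma_carry} (2) we have $\lambda\neq0$.

All exponents of $y_1\mu$ are at most $p-1$. Let $M$ be the monomial with $y_1\mu M=P^{p-1}$, and define
\[ \psi:F_*S\to S\ ,\qquad\psi(s)=\Tr(f^{p-1}Ms)\ .\]
Since $\psi(fs)=f\Tr(Ms)$, it induces an $R$-linear map $F_*R\to R$. We have $f\equiv h+\Phi$ modulo $I^{[p]}$, and so
\[ \psi(y_1)\equiv\Tr\bigl((h+\Phi)^{p-1}My_1\bigr)\mod I\ .\]
In each monomial of $(h+\Phi)^{p-1}My_1$ the variables $a_\nu,b_\nu$ have exponent exactly $p-1$. Such a monomial either lies in $I^{[p]}$ or belongs to the above basis. It follows that $\psi(y_1)\equiv\lambda$ modulo $I$.

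Hence the affine open subset $X^\circ\subset X$ on which $\psi(y_1)$ is invertible contains $Z$. On $X^\circ$ the map $\psi(y_1)^{-1}\psi$ splits $\Oh\to F_*\Oh$, $1\mapsto y_1$. By Lemma \ref{lemma_sing} the locus $y_1\neq0$ is regular, so $X^\circ$ is strongly $F$-regular by Proposition \ref{prop_HH}. The remaining points of $X$ are regular.
\end{proof}

\begin{rem}
As $X$ is Gorenstein and strongly $F$-regular, it has canonical singularities (\cite{HW02} Theorem 3.3). As it is a hypersurface which is regular in codimension $3$, it is locally factorial (\cite{SGA2} Expos\'e XI, Corollaire 3.14).
\end{rem}

\section{A reflexive form with a pole}\label{sec_form}
We keep the notation of Construction \ref{constr}. Consider the closed $1$-forms
\[ \alpha_\nu=da_\nu-z_\nu^{p-1}dz_\nu\ ,\qquad\beta_\nu=db_\nu-y_\nu^{p-1}dy_\nu \]
on $\Spec S$.

\begin{lemma}\label{lemma_df}
We have
\[ df=dh+g^{p-1}dg+\sum_{\nu=1}^m\bigl(y_\nu^p\alpha_\nu+z_\nu^p\beta_\nu\bigr)\ .\]
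\end{lemma}
\begin{proof}
Combine Lemma \ref{lemma_carry} (1) with the identities
\[ w_\nu^{p-1}dw_\nu=y_\nu^p\,z_\nu^{p-1}dz_\nu+z_\nu^p\,y_\nu^{p-1}dy_\nu \]
and $d(a_\nu y_\nu^p+b_\nu z_\nu^p)=y_\nu^p\,da_\nu+z_\nu^p\,db_\nu$.
\end{proof}

We define a form of degree $n+2m$ on $\Spec S$ by
\[ \eta=du_1\wedge\dots\wedge du_n\wedge dg\wedge\alpha_2\wedge\dots\wedge\alpha_m\wedge\beta_1\wedge\dots\wedge\beta_m\ .\]
Let $\omega$ be the rational form on $X$ obtained by restricting $y_1^{-p}\eta$. It is closed and decomposable, being a $p$-th power times a product of closed $1$-forms.

\begin{prop}\label{prop_reflexive}
The form $\omega$ is reflexive.
\end{prop}
\begin{proof}
Put $\Theta=\alpha_1\wedge\eta$. By Lemma \ref{lemma_df}, $df$ is an $S$-linear combination of the factors of $\Theta$, and the coefficient of $\alpha_1$ is $y_1^p$. Therefore
\[ df\wedge\Theta=0\ ,\qquad df\wedge y_1^{-p}\eta=\Theta\ .\]
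Let $x\in X^\reg$. By Lemma \ref{lemma_sing}, $df$ is part of a basis of $\Omega^1_S$ near $x$. The first equation gives a form $\eta'$, regular near $x$, with $\Theta=df\wedge\eta'$. By the second equation, $\eta'-y_1^{-p}\eta$ is divisible by $df$ on the part of this neighborhood where $y_1\neq0$. Hence $\eta'$ restricts to $\omega$ on a dense open subset of $X$. This shows that $\omega$ is regular at $x$.
\end{proof}

\begin{prop}\label{prop_pole}
There is a divisor over $X$ along which $\omega$ has a worse than logarithmic pole.
\end{prop}
\begin{proof}
On $X$ we have
\begin{equation}\label{eq_a1}
a_1=-y_1^{-p}\Bigl(h+\sum_{\nu=2}^ma_\nu y_\nu^p+\sum_{\nu=1}^mb_\nu z_\nu^p+\Phi\Bigr)\ .
\end{equation}
Hence $K=k(X)$ is purely transcendental in the $d=n+4m-1$ variables other than $a_1$. We call them the \emph{coordinates}. Let $v$ be the monomial valuation of $K$ in the coordinates with
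\[ v(u_j)=\frac N{e_j}\ ,\qquad v(y_\nu)=v(z_\nu)=\frac Np\ ,\]
and with value $0$ on $a_2,\dots,a_m,b_1,\dots,b_m$. Here $N\in\Q_{>0}$ is chosen such that the value group is $\Z$.

Choose a basis $t_1,\dots,t_d$ of the group of Laurent monomials in the coordinates with $v(t_1)=1$ and $v(t_2)=\dots=v(t_d)=0$. Then $v$ is the order of vanishing along $E=\{t_1=0\}$ in
\[ Y_0=\Spec k[t_1,t_2^{\pm1},\dots,t_d^{\pm1}]\ .\]
Let $V$ be its valuation ring. The monomials of $\Phi$ have value $2N$, and the other monomials in the bracket of \eqref{eq_a1} have value $N$. Since $v(y_1^p)=N$, we get $v(a_1)\geq0$ and hence $R\subset V$. Thus the birational map from $Y_0$ to $X$ is a morphism near the generic point of $E$, and $E$ defines a divisor over $X$.

The forms $\dlog t_1,\dots,\dlog t_d$ are a basis of $\Omega^1_V(\log)$. So are the logarithmic differentials of the coordinates, since the two systems differ by a matrix in $\mathrm{GL}_d(\Z)$. We expand $\omega$ in exterior products of the latter, and consider the coefficient of
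\[ \bigwedge_{j=1}^n\dlog u_j\wedge\dlog z_1\wedge\bigwedge_{\nu=2}^m\dlog a_\nu\wedge\bigwedge_{\nu=1}^m\dlog b_\nu\ .\]
Among the factors of $\eta$, the differential $da_\nu$ occurs only in $\alpha_\nu$, and $db_\nu$ occurs only in $\beta_\nu$. So $dz_1$ has to come from the term $y_1dz_1$ of $dg$. The coefficient is therefore
\[ y_1^{-p}\cdot u_1\cdots u_n\cdot y_1z_1\cdot a_2\cdots a_m\cdot b_1\cdots b_m\ .\]
Its value is
\[ N\Bigl(-1+\sum_{j=1}^n\frac1{e_j}+\frac2p\Bigr)\ ,\]
which is negative by \eqref{eq_pole}. Hence $\omega\notin\Omega^{n+2m}_V(\log)$.
\end{proof}

\section{Application: Counterexamples of small dimension}\label{sec_small}
It remains to find admissible tuples with $n$ and $m$ small. We use the greedy algorithm for Egyptian fractions.

\begin{lemma}\label{lemma_greedy}
For every prime $p\geq3$ there is an admissible tuple $(e_1,\dots,e_n;m)$ with
\[ n<2+\log_2\log_2p\ ,\qquad m\leq n+4\ .\]
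\end{lemma}
\begin{proof}
For $p=3$ take $n=0$ and $m=4$. Then $r=2$, and both conditions hold.

Let $p\geq5$ and put $x_0=1-2/p$. As long as $x_{j-1}>2/p$, define
\[ e_j=\lfloor1/x_{j-1}\rfloor+1\ ,\qquad x_j=x_{j-1}-1/e_j\ .\]
Then $e_1=2$ and $2\leq e_j\leq(p+1)/2\leq p-1$. From $1<e_jx_{j-1}\leq1+x_{j-1}$ we get
\[ 0<x_j\leq x_{j-1}/e_j<x_{j-1}^2\ .\]
As $x_1<1/2$, this implies $x_j<2^{-2^{j-1}}$. The process stops at some $n\geq 1$ with $0<x_n\leq2/p$. If $n\geq2$, then $2/p<x_{n-1}<2^{-2^{n-2}}$, which gives the bound on $n$. For $n=1$ the bound is clear. By construction
\[ 1-\frac4p\ \leq\ \sum_{j=1}^n\frac1{e_j}\ <\ 1-\frac2p\ .\]
In particular \eqref{eq_pole} holds. Since $k_j\geq p/e_j-1$, we obtain $\sum k_j\geq p-4-n$, i.e., $r\leq n+3$. Put $m=r+1$. Then \eqref{eq_room} is equivalent to $r\leq p-2$. This is true because $k_1=(p-1)/2\geq 1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
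Apply Construction \ref{constr} to the tuple of Lemma \ref{lemma_greedy}. By Propositions \ref{prop_freg}, \ref{prop_reflexive} and \ref{prop_pole} we obtain an example $(X,\omega)$ of dimension $d_0=n+4m-1$ and degree $i_0=n+2m$. We have
\[ i_0\leq3n+8<14+3\ell\leq i\ ,\qquad d_0-i_0\leq2n+7<11+2\ell\leq d-i\ .\]
Hence $0\leq i-i_0\leq d-d_0$. Consider $X\times\A^{d-d_0}$ with additional variables $x_1,\dots,x_{d-d_0}$, and the reflexive form
\[ \omega\wedge dx_1\wedge\dots\wedge dx_{i-i_0}\ .\]
It is closed and decomposable. The proofs of Propositions \ref{prop_freg} and \ref{prop_pole} apply to this product, with the new variables treated in the same way as the $b_\nu$: they occur in $M$ with exponent $p-1$ and have value $0$ under $v$. \qed

\begin{ex}
The following tuples are admissible, with $r=3$ and $m=4$ in each case.
\[
\begin{array}{c|c|c|c}
p&(e_1,\dots,e_n)&\dim X&\text{degree of }\omega\\ \hline
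19&(2,3)&17&10\\
127&(2,3,7)&18&11\\
5419&(2,3,7,43)&19&12
\end{array}
\]
Indeed, every $e_j$ divides $p-1$, and $\sum1/e_j=1-3/(p-1)$. The last line is the example of the introduction.
\end{ex}

\begin{rem}\label{rem_limit}
The order of growth in Theorem \ref{thm1} is the best that Construction \ref{constr} can give. Let $s_1=2$, $s_{j+1}=s_j^2-s_j+1$ be Sylvester's sequence. By \cite{Cur22}, a sum of $n$ unit fractions which is less than $1$ is at most $1-1/(s_{n+1}-1)$. Since $m>r\geq(p-1)(1-\sum1/e_j)$, every admissible tuple satisfies $p-1<m(s_{n+1}-1)$.
\end{rem}

\section{Forms with $p$-closed kernel}\label{sec_closed}
In this section $p$ is arbitrary. Let $K$ be the function field of a variety of dimension $d$. By Jacobson's correspondence, the subspaces of $\mathrm{Der}_k(K)$ which are closed under brackets and $p$-th powers are the annihilators of the fields $K^p\subset L\subset K$. So the non-zero forms in Theorem \ref{thm2} are exactly the decomposable forms whose kernel is a $p$-closed foliation.

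We fix such a form $\omega=\varphi\,dg_1\wedge\dots\wedge dg_i\neq0$ and a $K^p$-linear map $\sigma:K\to K^p$ with $\sigma(1)=1$. The field $L=K^p(g_1,\dots,g_i)$ has degree $p^i$ over $K^p$. The idea is to view $\sigma|_L$ as a $(1-p)$-th power of a top degree form of $L/K^p$, as in the description of Frobenius splittings by Mehta and Ramanathan \cite{MR85}, and to pair it with $\omega^{p-1}$.

Let $t=(t_1,\dots,t_i)$ be a $p$-basis of $L$ over $K^p$. This means that the monomials $t^\gamma$ with $\gamma\in\{0,\dots,p-1\}^i$ form a $K^p$-basis of $L$. All sums over $\gamma$ are taken over this set. The $dt_j$ and the $dg_j$ span the same subspace of $\Omega^1_K$. Hence we can define $\varphi_t\in K$ and $\theta_t\in L$ by
\[ \omega=\varphi_t\,\dlog t_1\wedge\dots\wedge\dlog t_i\ ,\qquad\theta_t=\sum_\gamma\sigma(t^\gamma)\,t^{-\gamma}\ .\]

\begin{lemma}\label{lemma_psi}
The element $\Psi=\varphi_t^{p-1}\theta_t$ of $K$ does not depend on $t$.
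\end{lemma}
\begin{proof}
Let $\tau_t:L\to K^p$ be the coefficient of $1$ with respect to the basis $t^\gamma$. Evaluating on this basis shows
\[ \sigma(x)=\tau_t(\theta_tx)\qquad\text{for }x\in L\ ,\]
and this property determines $\theta_t$.

We abbreviate $\dlog t=\dlog t_1\wedge\dots\wedge\dlog t_i$. Let $t'$ be a second $p$-basis. Then $\dlog t'=J\dlog t$ with $J\in L^*$, and $\varphi_{t'}=J^{-1}\varphi_t$. Choose a $p$-basis $s$ of $K$ over $L$. Both $(t,s)$ and $(t',s)$ are $p$-bases of $K$ over $K^p$. For $x\in L$ the Cartier operator on $\Omega^d_K$ is given by
\[ C(x\,\dlog t\wedge\dlog s)=\tau_t(x)^{1/p}\,\dlog t\wedge\dlog s\ ,\]
and in the same way for $t'$. Computing $C(x\,\dlog t'\wedge\dlog s)$ in both bases gives $\tau_{t'}(x)J^p=\tau_t(Jx)$, i.e.,
\[ \tau_{t'}(x)=\tau_t(J^{1-p}x)\ .\]
Hence $\theta_{t'}=J^{p-1}\theta_t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma_basis}
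Let $V\subset K$ be the local ring of a prime divisor on a normal variety with function field $K$, and let $v$ be its valuation. There is a $p$-basis $t_1,\dots,t_i\in V$ of $L$ over $K^p$ such that
\begin{enumerate}
\item $v(\sum_\gamma c_\gamma t^\gamma)=\min_\gamma v(c_\gamma t^\gamma)$ for all $c_\gamma\in K^p$;
\item $dt_1,\dots,dt_i$ are part of a basis of the free $V$-module $\Omega^1_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=V\cap L$. The rings $V^p\subset W\subset V$ are discrete valuation rings with residue fields $\kappa^p\subset\kappa_W\subset\kappa$. As $V$ is finite over $V^p$, so is $W$. Therefore
\[ p^i=\varepsilon\cdot[\kappa_W:\kappa^p]\ ,\]
where $\varepsilon\in\{1,p\}$ is the ramification index of $W$ over $V^p$. Choose units of $W$ which lift a $p$-basis of $\kappa_W$ over $\kappa^p$. If $\varepsilon=p$, add a uniformizer of $W$, which is then also a uniformizer of $V$. This gives $i$ elements $t_1,\dots,t_i$.

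The monomials in the chosen units with exponents less than $p$ have residues which are linearly independent over $\kappa^p$. The values of non-zero elements of $K^p$ are divisible by $p$. Together these facts imply (1). In particular, the $t^\gamma$ are linearly independent over $K^p$, so $t$ is a $p$-basis.

Since $k$ is perfect, the sequence
\[ 0\to\mathfrak m_V/\mathfrak m_V^2\to\Omega^1_V\otimes\kappa\to\Omega^1_\kappa\to0 \]
is exact. The residues of the chosen units are $p$-independent over $\kappa^p$, so their differentials are linearly independent in $\Omega^1_\kappa$. The differential of a uniformizer spans the left hand term. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
The assertion is local, so we may assume that $X=\Spec R$ and that there is an $R^p$-linear map $\sigma:R\to R^p$ with $\sigma(1)=1$. We extend $\sigma$ to $K$. We may also assume $\omega\neq0$. Let $\Psi$ be as in Lemma \ref{lemma_psi}.

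We first show that $\Psi\in R$. Let $V$ be the localization of $R$ at a prime of height one, and choose $t$ as in Lemma \ref{lemma_basis}. Put $T=t_1\cdots t_i$. As $\omega$ is reflexive,
\[ \omega=(\varphi_t/T)\,dt_1\wedge\dots\wedge dt_i \]
lies in $\Omega^i_V$. By Lemma \ref{lemma_basis} (2) this means $\varphi_t/T\in V$. Since $\sigma(V)\subset V^p$, we also have $T^{p-1}\theta_t\in V$. Hence
\[ \Psi=(\varphi_t/T)^{p-1}\cdot T^{p-1}\theta_t\in V\ .\]
As $R$ is normal, it follows that $\Psi\in R$.

Now let $V\supset R$ be the local ring of an arbitrary divisor over $X$, with valuation $v$. Choose $t$ as in Lemma \ref{lemma_basis} for this $V$. Up to factors in $K^p$, the elements $t^{-\gamma}$ are a permutation of the basis $t^\gamma$. So Lemma \ref{lemma_basis} (1) applies to the sum defining $\theta_t$. Its term for $\gamma=0$ is $\sigma(1)=1$, and hence $v(\theta_t)\leq0$. We conclude that
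\[ (p-1)\,v(\varphi_t)=v(\Psi)-v(\theta_t)\geq0\ .\]
Thus $\omega=\varphi_t\,\dlog t_1\wedge\dots\wedge\dlog t_i$ lies in $\Omega^i_V(\log)$. \qed

\begin{cor}
The kernel of the form $\omega$ of Section \ref{sec_form} is closed under Lie brackets, but not under $p$-th powers.
\end{cor}
\begin{proof}
It is cut out by closed $1$-forms, so it is closed under brackets. If it were closed under $p$-th powers, Theorem \ref{thm2} would apply by Propositions \ref{prop_freg} and \ref{prop_reflexive}. This contradicts Proposition \ref{prop_pole}.
\end{proof}

\end{document}
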